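\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\rp}{\R_{\geq 0}}
\newcommand{\p}{\varphi}
\newcommand{\maj}{\prec_{\mathrm{maj}}}
\newcommand{\conv}{\prec_{\mathrm{conv}}}

\begin{document}

\title{A short proof of the convex order comparison for products of averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gon\c{c}alves, Madrid and Ramos that products of block averages of exchangeable nonnegative random variables increase in convex order as the block sizes become more unequal. The theorem contains the Lamkin--Tkocz conjecture on moments of sample means. In place of an explicit averaging matrix, we use Jensen's inequality and one exchange of two groups of variables.
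\end{abstract}

\maketitle

\section{Introduction}

A weighted sum of exchangeable random variables grows in convex order when its weights grow in the majorization order. This is a theorem of Marshall and Proschan \cite{MP}. For two variables it comes from swapping them and using an elementary fact: for a convex function $\p$ and four points of its domain,
\begin{equation}\label{eq:two}
u+u'=v+v' \ \text{ and } \ |u-u'|\leq |v-v'|
\quad\Longrightarrow\quad
\p(u)+\p(u')\leq \p(v)+\p(v').
\end{equation}
Indeed, $t\mapsto \p(s+t)+\p(s-t)$ is even and convex, hence nondecreasing in $|t|$.

Gon\c{c}alves, Madrid and Ramos \cite{GMR} recently found a nonlinear counterpart, in which the weighted sum becomes a product of averages over disjoint blocks and the block sizes play the role of the weights. With it they settled a conjecture of Lamkin and Tkocz \cite{LT}. The purpose of this note is to show that, once some monomials are deleted from the product, their theorem also comes down to \eqref{eq:two}. We first state the theorem and describe the argument, and then recall the consequences for moments.

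\subsection{Main result}

For $a\in\R^n$, let $a_1^\downarrow\geq\dots\geq a_n^\downarrow$ be its entries in decreasing order. As in \cite{MOA}, $a\maj b$ means that $a$ and $b$ have the same sum and that $\sum_{j\leq l}a_j^\downarrow\leq\sum_{j\leq l}b_j^\downarrow$ for every $l$. To a vector $a\in\z_{>0}^n$ with sum $m$ we attach the polynomial
\[
Y_a(x_1,\dots,x_m)=\prod_{j=1}^n\frac{x_{A_{j-1}+1}+\dots+x_{A_j}}{a_j},
\qquad A_j=a_1+\dots+a_j,\quad A_0=0.
\]

\begin{theorem}[Gon\c{c}alves--Madrid--Ramos {\cite[Theorem 1]{GMR}}]\label{thm:main}
Suppose that $a,b\in\z_{>0}^n$ both have sum $m$. The inequality
\begin{equation}\label{eq:main}
\sum_{\sigma\in S_m}\p\bigl(Y_a(x_{\sigma(1)},\dots,x_{\sigma(m)})\bigr)
\leq
\sum_{\sigma\in S_m}\p\bigl(Y_b(x_{\sigma(1)},\dots,x_{\sigma(m)})\bigr)
\end{equation}
holds for all $x\in\rp^m$ and all convex $\p:\rp\to\R$ if and only if $a\maj b$.
\end{theorem}

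The only earlier proof we know is that of \cite{GMR}. It exhibits a matrix indexed by pairs of subsets, whose entries are sums of rational functions of $x$, and computes its row sums, its column sums and its action on the vector of products. We instead place a single polynomial $Z$ between $Y_a$ and $Y_b$. For $a=(2,2)$ and $b=(1,3)$, the polynomials $Y_a$, $Z$ and $Y_b$ are
\[
\frac{x_1x_3+x_1x_4+x_2x_3+x_2x_4}{4},\qquad
\frac{x_1x_3+x_1x_4+x_2x_3}{3},\qquad
\frac{x_1x_3+x_1x_4+x_2x_1}{3}.
\]
The first is the mean of four relabelled copies of the second, one for each omitted monomial, so Jensen's inequality compares them. Apart from the common term $x_1x_3$, the last two numerators are weighted sums of $x_1$ and $x_3$, with weights $(x_4,x_2)\maj(x_4+x_2,0)$, so swapping $x_1$ with $x_3$ and applying \eqref{eq:two} compares them. The general case is the same with four sums in place of the four variables. No matrix, rational function or binomial identity is needed, and zero entries require no separate treatment.

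The argument owes the following to earlier work. The numerator of $Z$ occurs in \cite{GMR}, as the simplified form of a summand in the last of the three computations, and their matrix can be recovered by writing our two comparisons as convex combinations and composing them. Our contribution is to start from $Z$ and to see that each comparison then follows from a symmetry, so that this matrix never has to be found or checked. The first comparison is the usual symmetrization argument for $U$-statistics (compare Hoeffding \cite[Section 5]{H}), and the second is the swap behind \cite{MP}. The reduction to two blocks, also made in \cite{GMR}, uses Muirhead's transfers. For necessity we keep the test vector of \cite{GMR} and combine it with the classical hinge function argument of Hardy, Littlewood and P\'olya. Both classical devices can be found in \cite{MOA}, and we include their proofs.

\subsection{Applications}

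For completeness we recall two corollaries from \cite{GMR}. Write $X\conv Y$ if $\E\p(X)\leq\E\p(Y)$ for every convex $\p$ for which both expectations exist. A random vector is exchangeable if permuting its coordinates preserves its law. When \eqref{eq:main} is evaluated at such a vector, the $m!$ terms on each side are identically distributed, and taking expectations gives the following.

\begin{corollary}\label{cor:exch}
If $X=(X_1,\dots,X_m)$ is exchangeable and nonnegative, and $a,b\in\z_{>0}^n$ have sum $m$ and satisfy $a\maj b$, then $Y_a(X)\conv Y_b(X)$.
\end{corollary}

Now let $X_1,X_2,\dots$ be nonnegative and i.i.d., and let $\beta_k(p)\in[0,\infty]$ be the $p$-th moment of $(X_1+\dots+X_k)/k$. Lamkin and Tkocz \cite{LT} showed that $\beta_k(p)$ is log-concave in $k$ for $0<p<1$ and, for positive variables, log-convex for $p<0$. They conjectured log-convexity for $p>1$ and proved it for integers $p$ in the range $k\geq p^2$. They also proposed \eqref{eq:main}, with $a=(k,k)$ and $b=(k-1,k+1)$, as a route to the full conjecture. Before \cite{GMR}, Jiao and Li \cite{JL} had treated Gamma laws, as well as Poisson laws for integer $p$, and Ouimet \cite{O} had treated Bernoulli laws.

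\begin{corollary}\label{cor:moments}
If $a,b\in\z_{>0}^n$ and $a\maj b$, then
\[
\beta_{a_1}(p)\cdots\beta_{a_n}(p)\leq\beta_{b_1}(p)\cdots\beta_{b_n}(p)
\]
for $p\geq1$ and for $p<0$, while the opposite inequality holds for $0<p<1$.
\end{corollary}

By independence, the two sides are $\E Y_a(X)^p$ and $\E Y_b(X)^p$. So it is enough to apply Corollary~\ref{cor:exch} to $y^p$ if $p\geq 1$, to $-y^p$ if $0<p<1$, and to $(y+\varepsilon)^p$ with $\varepsilon\downarrow0$ if $p<0$. The conjecture is the case $(k,k)\maj(k-1,k+1)$.

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Given $x$ and $\p$, and a polynomial $F$ in $m$ variables with nonnegative coefficients, put
\[
\Phi(F)=\frac1{m!}\sum_{\sigma\in S_m}\p\bigl(F(x_{\sigma(1)},\dots,x_{\sigma(m)})\bigr).
\]
Then \eqref{eq:main} reads $\Phi(Y_a)\leq\Phi(Y_b)$. Relabelling the variables of $F$ does not change $\Phi(F)$. In particular, we may reorder $a$ and $b$, and choose freely which variables form each block.

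\smallskip

\noindent{\bf Sufficiency.} We first recall why $a$ can be reached from $b$ by repeatedly moving one unit from an entry to another that is smaller by at least $2$. Sort both vectors decreasingly, so that all partial sums of $b-a$ are nonnegative. If $b\neq a$, let $j$ be the first index with $b_j<a_j$. Then some $i<j$ has $b_i>a_i\geq a_j>b_j$. Moving one unit from $b_i$ to $b_j$ keeps the partial sums of $b-a$ nonnegative and lowers $\sum_h|b_h-a_h|$, so we can repeat, without sorting again, until $b=a$. It therefore suffices to treat
\[
a=(k+1,\,k+r,\,c_3,\dots,c_n),\qquad b=(k,\,k+r+1,\,c_3,\dots,c_n),\qquad k,r\geq1.
\]

Split the variables into disjoint groups of sizes $k,1,k,r,c_3,\dots,c_n$. Let $P,U,Q,V$ be the sums of the first four groups, in this order, and let $H$ be the product of the averages of the others ($H=1$ if $n=2$). Put $N=k(k+r+1)$. After relabelling,
\[
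Y_a=\frac{H(P+U)(Q+V)}{(k+1)(k+r)}
\qquad\text{and}\qquad
Y_b=\frac HN\,(PQ+PV+UP).
\]
We delete $UV$ from the product $(P+U)(Q+V)$ and define
\[
Z=\frac HN\,(PQ+PV+UQ).
\]

\emph{Step 1: $\Phi(Y_a)\leq\Phi(Z)$.} Let $I$ and $J$ index the variables of $P+U$ and of $Q+V$. The polynomial $Z$ is the mean of $k^2+kr+k=N$ terms $Hx_ix_j$ with $i\in I$ and $j\in J$. Averaging any one such term over all permutations within $I$ and within $J$ gives $Y_a$, and hence so does averaging $Z$. Thus $Y_a$ is a mean of relabelled copies of $Z$, and Jensen's inequality gives $\Phi(Y_a)\leq\Phi(Z)$.

\smallskip

\emph{Step 2: $\Phi(Z)\leq\Phi(Y_b)$.} Exchanging the $k$ variables of $P$ with the $k$ variables of $Q$ turns $Z$ and $Y_b$ into
\[
Z'=\frac HN\,(PQ+QV+UP)\qquad\text{and}\qquad Y_b'=\frac HN\,(PQ+QV+UQ).
\]
We have $Z+Z'=Y_b+Y_b'$ and, at every point of $\rp^m$,
\[
|Z-Z'|=\frac HN\,|P-Q|\,|V-U|\leq\frac HN\,|P-Q|\,(V+U)=|Y_b-Y_b'|.
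\]
By \eqref{eq:two}, $\p(Z)+\p(Z')\leq\p(Y_b)+\p(Y_b')$ on $\rp^m$. Averaging over the rearrangements of $x$ gives $2\Phi(Z)\leq2\Phi(Y_b)$, which together with Step 1 proves \eqref{eq:main}.

\smallskip

\noindent{\bf Necessity.} Fix $1\leq l\leq n$ and put $t=b_l^\downarrow$. Choose $x=(2,1,\dots,1)$ and $\p(y)=(1+t-ty)_+$, where $u_+=\max(u,0)$. A proportion $a_j/m$ of the permutations place the entry $2$ in the $j$-th block of $Y_a$, and for these $Y_a=1+1/a_j$. Hence $m\Phi(Y_a)=\sum_j(a_j-t)_+$, and likewise for $b$. So \eqref{eq:main} yields
\[
\sum_{j=1}^l(a_j^\downarrow-t)\leq\sum_{j=1}^n(a_j-t)_+\leq\sum_{j=1}^n(b_j-t)_+=\sum_{j=1}^l(b_j^\downarrow-t).
\]
As $l$ was arbitrary and both vectors have sum $m$, we conclude that $a\maj b$.
\end{proof}

\end{document}
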